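\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{$K$-theory of AF-algebras from SU(3)$_k$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Aaserud and Evans (2018) proved that the ordered $K_0$-ring of the AF-algebra attached to SU(3) at level $k$ is the quotient of $\Z[s,t]$ by two explicit polynomials, extending work of Evans and Gould (1994) on SU(2). We give a short proof that starts from the fusion rules and treats all levels at once. Its main step is to run a recursion backwards, which shows that the variables are invertible in the quotient. The same step gives the companion results for Sp(4) and G$_2$, the former in slightly corrected form.
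\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the $K$-theory of the AF-algebras
$$
A(\mathcal{C},\pi)=\varinjlim{}_n\,\End\big((\bar\pi\otimes\pi)^{\otimes n}\big),
$$
where $\pi$ is an object of a braided C*-tensor category $\mathcal{C}$. By Elliott's theorem \cite{Ell}, such an algebra is determined by its ordered $K_0$-group and the class of its unit. The braiding makes this group a ring, and one would like to have generators and relations for it.

For representation categories of compact groups, the problem was studied in the 1980s by Wassermann \cite{Wa} and by Handelman and Rossmann \cite{HR}, who placed $K_0$ inside a localization of the representation ring. Evans and Gould \cite{EG} treated the level $k$ category $\Rep_k(\SU(2))$. Aaserud and Evans \cite{AE} traced the product to a $*$-homomorphism of Erlijman and Wenzl \cite{EW} and went on to rank two. Their main result (Theorem 4.7 in \cite{AE}, and Theorem \ref{theorem:SU3k} below) is an isomorphism of ordered rings
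$$
K_0(A(\Rep_k(\SU(3)),\pi_{(1,0)}))\cong\Z[s,t]/\langle P_{k+1},P_{k+2}\rangle ,
$$
where $P_0=P_1=1$, $P_2=1-t$ and $P_n=P_{n-1}-tP_{n-2}+st^2P_{n-3}$.

The proof in section 4.3 of \cite{AE} is the only earlier one that we know of, and it passes through nine lemmas. It lists the vertices on each floor of the Bratteli diagram, builds an additive map into the quotient ring floor by floor, and shows that this map is onto by means of degree estimates for a doubly indexed family of polynomials. The levels $k\leq 4$, $k=5$ and $k\geq 6$ are treated separately. Remark 4.9 of \cite{AE} considers working in the localized fusion ring instead, but leaves open how the two relations could be obtained that way.

We obtain them as follows. The $K_0$-ring is the degree zero part of the localized fusion ring for a $\Z/3\Z$-grading, and this presents it as the quotient of the \emph{Laurent} polynomial ring $\Z[s^{\pm1},t^{\pm1}]$ by $P_{k+1}$ and $P_{k+2}$. It remains to see that $s$ and $t$ are already invertible in $\Z[s,t]/\langle P_{k+1},P_{k+2}\rangle$. For $t$, this holds because $P_{k+1}\equiv 1$ modulo $t$. For $s$, it holds because modulo $s$ the recursion has order two, so that two consecutive zeros propagate back to $P_0=1$. The vertex lists, the degree estimates and the case distinction all disappear.

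The paper is arranged as follows. Sections \ref{section:preliminaries} and \ref{section:AF} each contain one known proposition, on the fusion ring and on the $K_0$-ring respectively. We prove both, so that the argument for SU(3) rests only on the fusion rules, classical character identities and the Perron--Frobenius Theorem. The new proof is in section \ref{subsection:SU3k}. Section \ref{subsection:others}, on which it does not depend, applies the method to Sp(4) and G$_2$, for which \cite{AE} states results without proof. Section \ref{section:conclusion} contains some final comments.

As for notation, $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and angle brackets denote the ideal generated by their contents. The level $k$ always belongs to $\N$. Numbered references to \cite{AE} follow the arXiv version.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Braided C*-tensor categories}

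Throughout, $\mathcal{C}$ is a strict rigid C*-tensor category (cf.\ Chapter 2 of \cite{NT}) with a simple unit $\boldsymbol{1}$, a unitary braiding $c_{-,-}$ and a finite set $\Lambda$ of isomorphism classes of simple objects. Its \emph{fusion ring} $F$ is the commutative ring with $\Z$-basis $\Lambda$ whose operations come from $\oplus$ and $\otimes$. We use the same symbol for an object and its class in $F$, and write $\mu\prec\rho$ if $\mu$ is a direct summand of $\rho$.

The \emph{quantum dimension} is a ring homomorphism $d\colon F\to\mathbb{R}$ that is strictly positive on $\Lambda$. \emph{Frobenius Reciprocity} says that the matrices of multiplication by $\rho$ and by $\bar\rho$, in the basis $\Lambda$, are transposes of each other.

\subsection{The fusion ring of SU(3)$_k$}

The representation ring of SU(3) is $\Z[x,y]$, where $x$ is the defining representation and $y$ is its conjugate. Let $Q_{(a,b)}\in\Z[x,y]$ be the irreducible representation with Dynkin label $(a,b)$, read as $0$ if $a$ or $b$ is negative, and abbreviate $Q_n=Q_{(n,0)}$. For $a,b\geq0$, the Pieri rules state that
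\begin{equation}\label{equation:Pieri}
\begin{aligned}
xQ_{(a,b)}&=Q_{(a+1,b)}+Q_{(a-1,b+1)}+Q_{(a,b-1)},\\
yQ_{(a,b)}&=Q_{(a,b+1)}+Q_{(a+1,b-1)}+Q_{(a-1,b)}.
\end{aligned}
\end{equation}
As characters, $x,y,1$ are the elementary symmetric functions of the three eigenvalues, and the $Q_n$ are the complete symmetric functions. The usual relation between these two families and the Jacobi--Trudi identity (cf.\ sections I.2 and I.3 of \cite{M}) read
\begin{align}
Q_n&=xQ_{n-1}-yQ_{n-2}+Q_{n-3} &&(n\geq1),\label{equation:Q}\\
Q_{(a,b)}&=Q_{a+b}Q_b-Q_{a+b+1}Q_{b-1} &&(a,b\geq 0).\label{equation:JT}
\end{align}

We need the following standard facts about $\Rep_k(\SU(3))$ (cf.\ \cite{BMW} and section 3.3 of \cite{BK}). Its simple objects are the $\pi_{(a,b)}$ with $a,b\geq0$ and $a+b\leq k$. The objects $\pi_{(1,0)}$ and $\pi_{(0,1)}$ are conjugate and have quantum dimension $1+2\cos(2\pi/(k+3))$. They multiply the $\pi_{(a,b)}$ by the two rules (\ref{equation:Pieri}), with the convention that $\pi_{(a,b)}=0$ when $a+b=k+1$. The fusion ring is denoted by $\Ver_k(\SU(3))$.

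The next presentation is due to Gepner \cite{G} and Fuchs \cite{F}. The use of the Jacobi--Trudi identity to establish it over $\Z$ is also known, see Bouwknegt--Ridout \cite{BR}.

\begin{proposition}[Gepner, Fuchs]\label{proposition:Gepner}
Sending $x$ to $\pi_{(1,0)}$ and $y$ to $\pi_{(0,1)}$ gives a ring isomorphism
$$
\Z[x,y]/\langle Q_{k+1},Q_{k+2}\rangle\cong\Ver_k(\SU(3)),
$$
which takes $Q_{(a,b)}$ to $\pi_{(a,b)}$ whenever $a+b\leq k$.
\end{proposition}

\begin{proof}
By (\ref{equation:Pieri}) and induction on $a+b$, the homomorphism $\Z[x,y]\to\Ver_k(\SU(3))$ takes $Q_{(a,b)}$ to $\pi_{(a,b)}$ for $a+b\leq k+1$. Hence it annihilates $Q_{k+1}$ and $Q_{k+2}=xQ_{k+1}-Q_{(k,1)}$, and passes to the quotient. In the quotient, (\ref{equation:JT}) gives $Q_{(a,b)}=0$ for $a+b=k+1$. So, by (\ref{equation:Pieri}), the $\Z$-span of the $Q_{(a,b)}$ with $a+b\leq k$ is an ideal there, and it contains $1$. Our map thus sends a spanning family to a basis, and is therefore bijective.
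\end{proof}

\section{AF-algebras and their ordered $K_0$-rings}\label{section:AF}

\subsection{Construction}

Fix a non-zero object $\pi$ of $\mathcal{C}$ and let $\sigma=\bar\pi\otimes\pi$. The algebra $A=A(\mathcal{C},\pi)$ is the inductive limit of the C*-algebras $A_n=\End(\sigma^{\otimes n})$ under the maps $T\mapsto T\otimes\id_\sigma$. Define unitaries $U_n\in A_{2n}$ by $U_1=\id$ and
$$
U_{n+1}=(U_n\otimes\id_\sigma^{\otimes2})(\id_\sigma^{\otimes n}\otimes c_{\sigma,\sigma^{\otimes n}}\otimes\id_\sigma).
$$
By naturality, $c_{\sigma,\sigma^{\otimes n}}$ conjugates $\id_\sigma\otimes T$ to $T\otimes\id_\sigma$. The maps
$$
A_n\otimes A_n\to A_{2n},\qquad T_1\otimes T_2\mapsto U_n(T_1\otimes T_2)U_n^*,
$$
are therefore compatible with the inclusions, and they define a $*$-homomorphism $\theta\colon A\otimes A\to A$. This is the map of Erlijman and Wenzl \cite{EW}, cf.\ section 3.2 of \cite{AE}. The product on $K_0(A)$ is given on classes of projections by $[p][q]=[\theta(p\otimes q)]$.

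\subsection{$K$-theory as a localization}

Let $\Lambda_0$ be the set of simple objects that occur in some power of $\sigma$. It is closed under taking simple summands of products, so $F_0=\Z\Lambda_0$ is a subring of $F$. As $d(\sigma)>0$, the homomorphism $d$ extends to $F_0[\sigma^{-1}]$. The following is the standard description of a stationary dimension group (Chapter 6 of \cite{E}), in the form given to it in section 3.3 of \cite{AE}.

\begin{proposition}\label{proposition:localization}
There is a ring isomorphism $K_0(A)\cong F_0[\sigma^{-1}]$ that takes $[1_A]$ to $1$ and the positive cone onto $\{f : d(f)>0\}\cup\{0\}$.
\end{proposition}

\begin{proof}
Since $\boldsymbol{1}\prec\sigma$, every element of $\Lambda_0$ occurs in $\sigma^n$ once $n$ is large. For such $n$, sending a projection to its range identifies $K_0(A_n)$ with $F_0$, ordered by $\N_0\Lambda_0$. The range of $p\otimes q$ is the product of the ranges, and unitary conjugation does not change the class of a range. Hence the connecting maps are multiplication by $\sigma$, the limit is $F_0[\sigma^{-1}]$ with $v\in K_0(A_n)$ going to $v/\sigma^n$, and $\theta$ induces the multiplication of fractions.

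The element $v/\sigma^n$ is positive if and only if $\sigma^mv\in\N_0\Lambda_0$ for some $m$. In that case, $\sigma^mv=0$ or $d(v)>0$. For the converse, let $M$ be the matrix of multiplication by $\sigma$ on $F_0$. It is symmetric by Frobenius Reciprocity, and for large $n$ the column of $M^n$ indexed by $\boldsymbol{1}$ is strictly positive. So all entries of $M^{2n}$ are strictly positive. Moreover, $d$ is a strictly positive left eigenvector of $M$ with eigenvalue $d(\sigma)$. The Perron--Frobenius Theorem for primitive matrices (Chapter 1 of \cite{S}) then provides a strictly positive vector $u$ such that $d(\sigma)^{-m}M^mv\to d(v)u$ for all $v$. If $d(v)>0$, it follows that $\sigma^mv\in\N_0\Lambda_0$ for large $m$.
\end{proof}

\section{Explicit computations}

\subsection{SU(3)$_k$}\label{subsection:SU3k}

In $\Z[x^{\pm1},y^{\pm1}]$, consider the algebraically independent monomials $s=x/y^2$ and $t=y/x^2$. They satisfy
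\begin{equation}\label{equation:st}
st=(xy)^{-1},\qquad st^2=x^{-3}.
\end{equation}
Put $P_n=Q_n/x^n$, which is written $P^{\SU(3)}_{(n,0)}$ in \cite{AE}. Dividing (\ref{equation:Q}) by $x^n$ gives
\begin{equation}\label{equation:P}
P_{-1}=0,\quad P_0=P_1=1,\quad P_n=P_{n-1}-tP_{n-2}+st^2P_{n-3}\quad(n\geq2),
\end{equation}
so that $P_n\in\Z[s,t]$.

\begin{theorem}[Aaserud--Evans]\label{theorem:SU3k}
Let $k\in\N$, $I_k=\langle P_{k+1},P_{k+2}\rangle\subset\Z[s,t]$ and $\beta_k=d(\pi_{(1,0)})^{-1}=[1+2\cos(2\pi/(k+3))]^{-1}$. There is a ring isomorphism
$$
K_0(A(\Rep_k(\SU(3)),\pi_{(1,0)}))\cong\Z[s,t]/I_k
$$
that carries the positive cone onto $\{[p] : p(\beta_k,\beta_k)>0\}\cup\{[0]\}$.
\end{theorem}

We will first obtain the isomorphism with Laurent polynomials in place of polynomials. The following lemma then removes the difference. Its proof is the familiar descent by which one shows that consecutive Fibonacci numbers, or consecutive Chebyshev polynomials, are coprime.

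\begin{lemma}\label{lemma:unit}
Suppose that $p_0,p_1,\ldots\in\Z[s,t]$ satisfy $p_0=p_1=1$ and $p_n\equiv p_{n-1}-tp_{n-2}\pmod s$ for $n\geq2$. Then $s$ is invertible in $\Z[s,t]/\langle p_{k+1},p_{k+2}\rangle$.
\end{lemma}

\begin{proof}
We must show that $1=0$ in the ring $\Z[s,t]/\langle s,p_{k+1},p_{k+2}\rangle$. In this ring, $tp_{n-2}=p_{n-1}-p_n$. Thus every $p_n$ is congruent to $1$ modulo $t$, and $p_{k+1}=0$ shows that $t$ is invertible. Consequently, $p_n=p_{n-1}=0$ implies $p_{n-2}=0$. Descending from $n=k+2$, we arrive at $1=p_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:SU3k}]
Identify $F=\Ver_k(\SU(3))$ with $\Z[x,y]/\langle Q_{k+1},Q_{k+2}\rangle$ by Proposition \ref{proposition:Gepner}, so that $\sigma=xy$. Give $x$ and $y$ the degrees $1$ and $-1$ in $\Z/3\Z$. By (\ref{equation:Pieri}), $Q_{(a,b)}$ is homogeneous of degree $a-b$. Hence $F$ is graded, and $\pi_{(a,b)}$ has degree $a-b$.

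\smallskip
\emph{Step 1: $F_0$ is the degree zero part of $F$.} Summands of powers of $\sigma$ have degree zero. Conversely, the fusion rules give $x\prec y^2$ and $y\prec x^2$, whence $x^3\prec\sigma^2$ and $y^3\prec\sigma^2$. They also give $\pi_{(a,b)}\prec x^ay^b$. If $a\equiv b\pmod 3$, then $x^ay^b$ is a product of copies of $xy$, $x^3$ and $y^3$, and so $\pi_{(a,b)}\in\Lambda_0$.

\smallskip
\emph{Step 2: A Laurent presentation.} By Step 1 and Proposition \ref{proposition:localization}, $K_0(A)$ is the degree zero part of
$$
F[\sigma^{-1}]=\Z[x^{\pm1},y^{\pm1}]/\langle Q_{k+1},Q_{k+2}\rangle=\Z[x^{\pm1},y^{\pm1}]/\langle P_{k+1},P_{k+2}\rangle.
$$
The group of Laurent monomials of degree zero is generated by $xy$ and $x^3$, hence by $s$ and $t$ in view of (\ref{equation:st}). So the degree zero part of $\Z[x^{\pm1},y^{\pm1}]$ is $\Z[s^{\pm1},t^{\pm1}]$. Since $P_{k+1}$ and $P_{k+2}$ have degree zero, they also generate the degree zero part of the ideal over this subring. Therefore
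$$
K_0(A)\cong\Z[s^{\pm1},t^{\pm1}]/\langle P_{k+1},P_{k+2}\rangle=\big(\Z[s,t]/I_k\big)[s^{-1},t^{-1}].
$$

\emph{Step 3: The last localization changes nothing.} By (\ref{equation:P}), $P_{k+1}\equiv1\pmod t$, so $t$ is invertible in $\Z[s,t]/I_k$. By (\ref{equation:P}) and Lemma \ref{lemma:unit}, so is $s$. Thus $K_0(A)\cong\Z[s,t]/I_k$ as rings.

\smallskip
Finally, $d(x)=d(y)=\beta_k^{-1}$ gives $d(s)=d(t)=\beta_k$. Hence $d$ becomes evaluation at $(\beta_k,\beta_k)$, which is in particular well-defined on cosets, and Proposition \ref{proposition:localization} gives the stated positive cone.
\end{proof}

\begin{remark}
A projection in $A_n$ with range $\pi_{(a,b)}$ is sent to $Q_{(a,b)}/(xy)^n$, rewritten in terms of $s$ and $t$. The isomorphism is thus the map $\psi$ of \cite{AE}. The fact that the $P_n$ reduce modulo $s$ to the polynomials for SU(2) also appears there (Lemma 4.12), where it serves to identify a leading coefficient.
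\end{remark}

\begin{example}
For $k=2$, the relations are $P_3=1-2t+st^2$ and $P_4=2P_3+t^2+t-1$. They amount to $t^2+t=1$ and $s=t$. So the $K_0$-ring is $\Z[\beta_2]\subset\mathbb{R}$ with its usual order, where $\beta_2=(\sqrt5-1)/2$.
\end{example}

\subsection{Sp(4)$_k$ and (G$_2$)$_k$}\label{subsection:others}

Let now $G$ be Sp(4) or G$_2$, and let $Q_\lambda\in\Z[x,y]$ denote its irreducible representations, with $x=Q_{(1,0)}$ and $y=Q_{(0,1)}$. The table fixes the level function $\ell$, a label $\omega$, and two elements $z=Q_\omega$ and $w$.
$$
\begin{array}{c|ccccc}
G&(\dim x,\dim y)&\ell(a,b)&\omega&z&w\\ \hline
\Sp(4)&(4,5)&a+b&(0,1)&y&x^2\\
\mathrm{G}_2&(7,14)&a+2b&(1,0)&x&y
\end{array}
$$
For these groups we quote the presentation of the fusion ring, which goes back to \cite{BMRS,GS,D} and is recorded in this form in section 2.2 of \cite{AE}:
$$
\Ver_k(G)=\Z[x,y]/\langle Q_\lambda:\lambda\in\Sigma_k\rangle,\qquad
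\Sigma_k=\{\lambda:\ell(\lambda)=k+1\}\cup\{(k+2)\omega\}.
$$
The simple objects $\pi_\lambda$ are the cosets of the $Q_\lambda$ with $\ell(\lambda)\leq k$.

Put $s=1/z$ and $t=w/z^2$. For Sp(4), the centre defines a $\Z/2\Z$-grading in which $Q_{(a,b)}$ has the parity of $a$. For G$_2$, we regard every element as even. In both cases the even part of $\Z[x,y]$ is $\Z[z,w]$. Define
$$
P_\lambda=\begin{cases}Q_\lambda/z^{\ell(\lambda)}&\text{if $Q_\lambda$ is even,}\\ xQ_\lambda/z^{\ell(\lambda)+1}&\text{if $Q_\lambda$ is odd.}\end{cases}
$$
Let $L_n$ be the $\Z$-span of the $Q_\lambda$ with $\ell(\lambda)\leq n$. The monomial $x^ay^b$ is the sum of $Q_{(a,b)}$ and of representations with lower highest weights, whose levels are at most $\ell(a,b)$. So $L_n$ is also spanned by the $x^ay^b$ with $\ell(a,b)\leq n$, and its even part is spanned by the $z^iw^j$ with $i+2j\leq n$. It follows that $f/z^n\in\Z[s,t]$ for every even $f\in L_n$. In particular, $P_\lambda\in\Z[s,t]$.

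\begin{theorem}\label{theorem:others}
Let $G=\mathrm{G}_2$ and $k\geq1$, or $G=\Sp(4)$ and $k\geq2$. With $I_k=\langle P_\lambda:\lambda\in\Sigma_k\rangle$, there is a ring isomorphism
$$
K_0(A(\Rep_k(G),\pi_\omega))\cong\Z[s,t]/I_k
$$
that carries the positive cone onto $\{[p]:p(d(z)^{-1},d(w)d(z)^{-2})>0\}\cup\{[0]\}$.
\end{theorem}

\begin{proof}
We repeat the three steps, now with $\sigma=z^2$. Objects with a label of level $k+1$ are read as $0$.

First, $F_0$ is the even part of $F$. Indeed, $\sigma$ is even, and every even simple object occurs in a monomial in $z$ and $w$, so it is enough to see that the simple summands of $z$ and $w$ lie in $\Lambda_0$. For G$_2$, this follows from $\sigma=1+x+y+\pi_{(2,0)}$. For Sp(4), we have
$$
\sigma=1+\pi_{(2,0)}+\pi_{(0,2)},\quad y\pi_{(2,0)}=y+\pi_{(2,0)}+\pi_{(2,1)},\quad x^2=1+y+\pi_{(2,0)}.
$$
As $k\geq2$, the first identity gives $\pi_{(2,0)}\in\Lambda_0$. The second gives $y\prec\pi_{(2,0)}^2$ by Frobenius Reciprocity, so $y\in\Lambda_0$. The third then takes care of $w$.

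Next, the even part of $\Z[x,y][z^{-1}]$ is $\Z[s^{\pm1},t]$, and for Sp(4) the odd part is $x\Z[s^{\pm1},t]$. The even part of the ideal generated there by the $Q_\lambda$ with $\lambda\in\Sigma_k$ is therefore generated by the corresponding $P_\lambda$. Proposition \ref{proposition:localization} now yields $K_0(A)\cong(\Z[s,t]/I_k)[s^{-1}]$, ordered by evaluation at $(d(s),d(t))$.

It remains to show that $s$ is invertible modulo $I_k$. For $n\geq1$, the classical tensor product rules of Sp(4) and G$_2$ give, respectively,
\begin{align*}
yQ_{(0,n)}&=Q_{(0,n+1)}+Q_{(2,n-1)}+Q_{(0,n-1)},\\
xQ_{(n,0)}&=Q_{(n+1,0)}+Q_{(n-1,1)}+Q_{(n,0)}+Q_{(n-2,1)}+Q_{(n-1,0)}.
\end{align*}
On each right hand side, the terms after the second lie in $L_n$. The second is congruent to $wQ_{(n-1)\omega}$ modulo $L_n$, since all weights of $w$ other than the highest have level at most $1$. Hence $Q_{(n+1)\omega}-zQ_{n\omega}+wQ_{(n-1)\omega}$ is an even element of $L_n$. Dividing by $z^{n+1}$, we get
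$$
P_{(n+1)\omega}\equiv P_{n\omega}-tP_{(n-1)\omega}\pmod s.
$$
As $(k+1)\omega$ and $(k+2)\omega$ belong to $\Sigma_k$, Lemma \ref{lemma:unit} with $p_n=P_{n\omega}$ finishes the proof.
\end{proof}

\begin{remark}
For G$_2$, this is the statement in section 4.6 of \cite{AE}. For Sp(4), it differs from the statement in section 4.5 of \cite{AE} in two respects. There, $P_\lambda$ is defined as $Q_\lambda/y^{\ell(\lambda)}$ for all $\lambda$. This is not a polynomial in $s$ and $t$ when $Q_\lambda$ is odd, which is why we inserted the factor $x/y$. With this reading, $k=1$ has to be excluded: in that case $\sigma=1$ and $K_0(A)=\Z$, whereas $\Z[s,t]/I_1$ is the even part of $\Ver_1(\Sp(4))$, which has rank two.
\end{remark}

\section{Concluding remarks}\label{section:conclusion}

In geometric terms, Step 3 in the proof of Theorem \ref{theorem:SU3k} says that, over any field, the curves $P_{k+1}=0$ and $P_{k+2}=0$ have no common point on the coordinate axes. This condition is also necessary for the natural map $\Z[s,t]/I_k\to K_0(A)$ to be an isomorphism, because $st$ is sent to the unit $\sigma^{-1}$. It is thus exactly what has to be added to Gepner's presentation in order to obtain that of Aaserud and Evans.

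For all three groups of rank two, setting $s=0$ leaves the recursion that governs the Evans--Gould computation for SU(2). One may ask whether an induction on the rank along these lines gives presentations of $K_0(A(\Rep_k(G),\pi))$ for every $G$, starting from the generators of the fusion ideals found by Douglas \cite{D}.

\end{document}
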